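\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\U{{\mathcal U}}
\def\Sc{{\mathcal S}}
\def\Hs{{\mathcal H}}
\def\Pres{{\mathcal P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\title[Integral means for Kleinian groups]{Kleinian groups do not approximate the universal integral means spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Riemann maps onto simply connected components of finitely generated Kleinian groups. We prove that, as $t\to0$, their integral means spectra are at most $(77/90+o(1))|t|^2/4$, uniformly in the group. This lies strictly below the universal spectrum, so the fractal approximation principle fails for Kleinian groups. We also prove that the limit set of a $k$-quasiconformal deformation of a Fuchsian lattice has dimension at most $1+(2/3+o(1))k^2$, uniformly in the lattice.
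\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems about conformal maps are governed by a single function, the \emph{universal integral means spectrum}. It determines the growth of coefficients, the integrability of derivatives and, through a Legendre transform, the largest possible multifractal spectrum of harmonic measure. The main guide in the search for extremal domains has been the \emph{fractal approximation principle}, according to which it is enough to consider domains whose boundaries are invariant under a conformal dynamical system. Versions of this principle were proved by Carleson and Jones \cite{CJ}, by Makarov \cite{Ma} and, for random snowflakes, by Beliaev and Smirnov \cite{BeS}. Versions for Julia sets can be found in \cite{AIPP,I2}. The other classical source of conformal fractals is the theory of Kleinian groups, and it is natural to ask whether their limit sets also approximate the universal spectrum. In this paper we show that they do not.

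We work with the class $\U$ of univalent meromorphic maps of the unit disc $\D$ of the form
\[
F(z)=\frac1z+u_F(z),\qquad u_F(z)=\sum_{n\ge1}b_n(F)z^n .
\]
Every conformal map of $\D$ into the sphere takes this form after composition with a unique M\"obius transformation. Put $g_F(z):=\log(-z^2F'(z))$, with $g_F(0)=0$. For a holomorphic function $g$ on $\D$ and $t\in\C$ let
\[
\beta(g,t):=\limsup_{r\to1}\frac{\log\int_0^{2\pi}|e^{tg(re^{i\theta})}|\,d\theta}{\log\frac1{1-r}}.
\]
The \emph{integral means spectrum} of $F$ is $\beta_F(t):=\beta(g_F,t)$. For real $t$ it is the growth exponent of $\int|F'(re^{i\theta})|^t d\theta$. We say that $F\in\U$ is \emph{Kleinian} if $F(\D)$ is a component of the domain of discontinuity of a non-elementary finitely generated Kleinian group. The group may have torsion or parabolic elements, and it may be geometrically infinite. Define
\[
B(t):=\sup\{\beta_F(t):F\in\U\},\qquad B_K(t):=\sup\{\beta_F(t):F\text{ is Kleinian}\}.
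\]

Building on the recent proof of Brennan's conjecture \cite{O1,O2}, Binder, Ivrii, Prause and Smirnov \cite{BIPS} showed that $B(t)\le t^2/4$ for $t\in[-2,2]$. In the other direction, it follows from \cite[Theorem 1.2]{I2} and \cite[Section 8]{AIPP} that
\begin{equation}\label{eq:lower}
\liminf_{t\to0}\frac{B(t)}{|t|^2/4}>0.93 .
\end{equation}
(This is stated in \cite{I2} for maps $f(z)=z+\cdots$ with a quasiconformal extension to the plane. For these $\log(f(z)/z)$ is bounded, so passing to $1/f$ does not change the spectrum.) Our first main result is the following.

\begin{maintheorem}\label{thm:A}
We have
\[
\limsup_{t\to0}\frac{B_K(t)}{|t|^2/4}\le\frac{77}{90}=0.855\ldots
\]
In particular, there exists $t_0>0$ such that $B_K(t)<B(t)$ for every $t\in\C$ with $0<|t|<t_0$.
\end{maintheorem}

The closest earlier work is that of Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP}, who considered this question at the infinitesimal level. They proved that the asymptotic variance of the Beurling transform of a Beltrami coefficient of norm one on the disc can exceed $0.879$, but is less than $2/3$ if the coefficient is invariant under a cocompact Fuchsian group. That result concerns tangent vectors at the Fuchsian locus, and two obstacles separate it from Theorem~\ref{thm:A}. Firstly, the maps that compete for $B_K(t)$ need not be close to Fuchsian, so nonlinear terms have to be controlled. Secondly, $t$ is fixed before the supremum over groups is taken. There is no uniform spectral gap, so a bound on the second derivative of each $\beta_F$ at the origin does not by itself bound $B_K(t)$ at any $t\ne0$.

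The first obstacle already appears for a single group. If $F$ is Kleinian and $S_F$ is its Schwarzian derivative, then the modulus of
\[
\Sc_F(z):=\tfrac12(1-|z|^2)^2S_F(z)
\]
descends to a hyperbolic surface of finite area (see Section~\ref{sec:groups}). Let $N(F)$ be the mean value of $|\Sc_F|^2$ on this surface.

\begin{teo}\label{thm:var}
If $F$ is Kleinian then the asymptotic variance
\[
\sigma^2(F):=\lim_{r\to1}\frac1{2\pi\log\frac1{1-r}}\int_0^{2\pi}|g_F(re^{i\theta})|^2\,d\theta
\]
exists, and
\[
\frac23N(F)\le\sigma^2(F)\le\min\left\{N(F),\frac{59N(F)+18}{90}\right\}\le\frac{77}{90}.
\]
\end{teo}

McMullen's formula \cite{Mc} for the Weil--Petersson metric says that the first inequality is an equality to leading order at the Fuchsian locus. Theorem~\ref{thm:var} shows that the two sides remain within a factor $3/2$ of each other for every Kleinian map. For quasi-Fuchsian closed surface groups $\sigma(F)$ is also the constant in Makarov's law of the iterated logarithm (see \cite[Theorem 1.1]{I2}).

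Our second main result concerns Hausdorff dimension. A map $h$ is \emph{$k$-quasiconformal} if it is quasiconformal and $|h_{\bar z}|\le k|h_z|$ almost everywhere. Let $D_F(k)$ be the supremum of the Hausdorff dimensions of the limit sets of Kleinian groups $h\Gamma_0h^{-1}$, where $\Gamma_0$ is any Fuchsian group of finite coarea and $h$ is a $k$-quasiconformal homeomorphism of the sphere.

\begin{maintheorem}\label{thm:B}
We have
\[
\limsup_{k\to0}\frac{D_F(k)-1}{k^2}\le\frac23 .
\]
\end{maintheorem}

Smirnov \cite{Sm} proved that every $k$-quasicircle has dimension at most $1+k^2$, and Ivrii \cite{I1} improved this for small $k$. There are polynomial Julia sets which are $k$-quasicircles of dimension larger than $1+0.879k^2$ for all small $k$ \cite[Theorem 1.3]{AIPP}. For one cocompact group and one direction of deformation, the coefficient $2/3$ follows from \cite{Mc} and \cite[Theorem 1.5]{AIPP}. What is new in Theorem~\ref{thm:B} is that the group may vary with $k$. Thus, for each small $k$, quasi-Fuchsian limit sets stay a definite distance from the maximal dimension.

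Our approach is to bound $\beta_F(t)$ by a pressure, given by a variational principle on the quotient surface. As $t\to0$ the measures which compete in this variational principle accumulate on measures on $\U$ that are invariant under all automorphisms of the disc. For such measures the mean squares of the coefficients $b_n$ obey an exact recursion, which reduces the problem to a bound on $b_1$. We obtain that bound by combining the comparison of maxima and saddles introduced in \cite{O1,O2}, in the form given in \cite{BIPS}, with the mass transport principle (see \cite{BS}).

\begin{rem}
The number $t_0$ comes from a compactness argument and is not explicit. We do not claim that the constants $77/90$ and $2/3$ are optimal, and we do not decide whether $B_K(t)<B(t)$ on the whole range $0<|t|<2$.
\end{rem}

\emph{Organisation of the paper.} Sections~\ref{sec:univ} and~\ref{sec:groups} contain the material we need on univalent functions, Kleinian groups and Brownian motion. In Section~\ref{sec:schw} we estimate the Schwarzian derivative. In Section~\ref{sec:var} we study invariant measures on $\U$ and prove Theorem~\ref{thm:var}. The uniform estimates on the pressure are in Section~\ref{sec:press}, and Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}.

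\section{Preliminaries: univalent functions}\label{sec:univ}

We use the following classical facts (see \cite{Du}). The class $\U$ is compact for locally uniform convergence of $u_F$. The area theorem states that
\[
M(F):=\sum_{n\ge1}n|b_n(F)|^2\le1 .
\]
Every value omitted by $F$ has modulus at most $2$, so $|u_F|\le3$ by the maximum principle.

Let $G$ be the group of conformal automorphisms of $\D$. For $\gamma\in G$ we denote by $F\cdot\gamma$ the element of $\U$ obtained from $F\circ\gamma$ by composing with a M\"obius transformation. This is a right action of $G$ on $\U$. The rotation by $\theta$ multiplies $b_n$ by $e^{i(n+1)\theta}$. Since $S_F(0)=-6b_1(F)$, the chain rule for the Schwarzian derivative gives
\begin{equation}\label{eq:Sb}
|\Sc_F(\gamma(0))|=3|b_1(F\cdot\gamma)|\le3 .
\end{equation}

By univalence, the function
\[
H_F(z,\zeta):=\log\frac{z\zeta(F(z)-F(\zeta))}{\zeta-z}
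=\log\left(1-z\zeta\,\frac{u_F(z)-u_F(\zeta)}{z-\zeta}\right)
\]
has a holomorphic branch on $\D\times\D$ which vanishes when $z\zeta=0$. Note that $H_F(z,z)=g_F(z)$. Set
\[
L_F(z,\zeta):=g_F(z)+g_F(\zeta)-2H_F(z,\zeta)=\log\frac{F'(z)F'(\zeta)(z-\zeta)^2}{(F(z)-F(\zeta))^2}.
\]
This function vanishes on the diagonal. A M\"obius transformation $T$ satisfies $(T(a)-T(b))^2=T'(a)T'(b)(a-b)^2$, and therefore
\begin{equation}\label{eq:L}
L_{F\cdot\gamma}(z,\zeta)=L_F(\gamma(z),\gamma(\zeta)).
\end{equation}
Since $g_F'(0)=0$ and $\partial_zH_F(0,\zeta)=-u_F(\zeta)$, we also have
\begin{equation}\label{eq:Lu}
L_F(z,0)=g_F(z),\qquad \partial_zL_F(0,\zeta)=2u_F(\zeta).
\end{equation}
These formulas express $u_{F\cdot\gamma}$ in terms of $L_F$. They show that the action is continuous and that it preserves holomorphic dependence on a parameter. They also show that $b_n(F\cdot\gamma)$ is smooth in $\gamma$, with derivatives locally bounded uniformly in $F$.

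\begin{lema}\label{lem:base}
Let $F\in\U$ and $\gamma\in G$, and put $z=\gamma(0)$ and $\zeta=\gamma^{-1}(0)$. Then
\begin{enumerate}[a)]
\item $g_F\circ\gamma-g_F(z)=g_{F\cdot\gamma}-2H_{F\cdot\gamma}(\,\cdot\,,\zeta)$;
\item $q_F(z):=(1-|z|^2)^2|g_F'(z)|^2=4|u_{F\cdot\gamma}(\zeta)|^2\le36$.
\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{eq:L} and \eqref{eq:Lu} we have $g_F\circ\gamma=L_{F\cdot\gamma}(\,\cdot\,,\zeta)$. Subtracting the value at $0$ gives a), and differentiating at $0$ gives b).
\end{proof}

\begin{lema}\label{lem:H2}
For all $F\in\U$ and $\zeta\in\D$, the norm of $H_F(\,\cdot\,,\zeta)$ in the Hardy space $H^2$ is at most $4$.
\end{lema}

\begin{proof}
Replacing $F$ by $rF(rz)$ and letting $r\to1$, we may assume that $F$ is univalent in a larger disc. The Taylor coefficients of $H_F(\,\cdot\,,\zeta)$ are holomorphic in $\zeta$, so by the maximum principle for subharmonic functions it is enough to treat $|\zeta|=1$. In that case $f:=1/(F-F(\zeta))=z+\cdots$ is holomorphic and univalent in $\D$, and
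\[
H_F(z,\zeta)=-\log(f(z)/z)-\log(1-z/\zeta).
\]
Duren and Leung \cite{DL} proved that if $\log(f(z)/z)=2\sum_n\gamma_nz^n$ for such a map, then $\sum_n|\gamma_n|^2\le\pi^2/6$. Hence the norm is at most $3\pi/\sqrt6<4$.
\end{proof}

We now compute the infinitesimal action. For $a\in\D$ let $\gamma_a(z)=(z+a)/(1+\bar az)$. Given a polynomial $Q$ in finitely many of the $b_n$ and $\bar b_n$, define
\[
DQ(F):=\partial_aQ(F\cdot\gamma_a)\big|_{a=0},\qquad
\bar DQ(F):=\partial_{\bar a}Q(F\cdot\gamma_a)\big|_{a=0}.
\]
These are derivations, and $\overline{DQ}=\bar D\bar Q$. Put $b_0:=0$ and let $c_n:=\sum_{i+j=n}b_ib_j$ be the coefficients of $u_F^2$.

\begin{lema}\label{lem:D}
For $n\ge1$ we have
\[
Db_n=(n+3)b_{n+1}+c_n,\qquad \bar Db_n=-(n-1)b_{n-1},
\]
and $(D\bar D-\bar DD)b_n=2(n+1)b_n$.
\end{lema}

\begin{proof}
Away from the origin, $F\circ\gamma_a=F+(a-\bar az^2)F'+O(|a|^2)$. To first order, the normalising M\"obius transformation adds the unique polynomial in $F$ of degree at most two which cancels the new terms in $z^{-2}$, $z^{-1}$ and $z^0$. Writing $u=u_F$, we obtain
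\[
Du=F'+F^2-3b_1=u'+\frac{2u}z+u^2-3b_1,\qquad \bar Du=-z^2F'-1=-z^2u' .
\]
Comparing coefficients gives the first two formulas. Moreover $\bar D(u^2)=-z^2(u^2)'$, so $\bar Dc_n=-(n-1)c_{n-1}$. Therefore
\[
D\bar Db_n=-(n-1)(n+2)b_n-(n-1)c_{n-1},\qquad
\bar DDb_n=-n(n+3)b_n-(n-1)c_{n-1},
\]
and the last formula follows.
\end{proof}

\section{Preliminaries: Kleinian groups and Brownian motion}\label{sec:groups}

We equip $\D$ with the hyperbolic metric $2|dz|/(1-|z|^2)$. Its distance, area, gradient and Laplacian are denoted by $d$, $dA$, $\nabla$ and $\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}$.

\subsection{Equivariant maps}
By a \emph{lattice} we mean a torsion-free discrete subgroup $\Gamma\subset G$ such that $X=\Gamma\backslash\D$ has finite area. Let $\U(\Gamma)$ be the set of $F\in\U$ such that
\begin{itemize}
\item $F\cdot\gamma=F$ for every $\gamma\in\Gamma$;
\item the boundary of $F(\D)$ has zero Lebesgue measure.
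\end{itemize}
Every Kleinian map $F$ belongs to $\U(\Gamma)$ for some lattice. Indeed, by the Ahlfors finiteness theorem \cite{Ah}, $F$ conjugates the stabiliser of $F(\D)$ to a Fuchsian group of finite coarea, and this group has a torsion-free subgroup of finite index. Moreover, the limit set of a finitely generated Kleinian group has zero measure unless it is the whole sphere. This is the Ahlfors measure conjecture, which follows from \cite{Ca} and the tameness theorem \cite{Ag,CG}.

For $0<k<1$ let $\U_k(\Gamma)$ be the set of maps $F_\lambda$ with $|\lambda|=k$, where $(F_\lambda)_{\lambda\in\D}$ ranges over the families in $\U(\Gamma)$ which depend holomorphically on $\lambda$ and have $F_0(z)=1/z$. We also put $\U_1(\Gamma):=\U(\Gamma)$.

\begin{lema}\label{lem:qf}
Let $0<k<1$ and let $h\Gamma_0h^{-1}$ be a group as in the definition of $D_F(k)$. Its limit set is a M\"obius image of $\partial F(\D)$ for some lattice $\Gamma$ and some $F\in\U_{k'}(\Gamma)$, where $k'=2k/(1+k^2)$.
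\end{lema}

\begin{proof}
We may assume that $\Gamma_0$ is a lattice and that $h(\D)=F(\D)$ with $F\in\U$. Extend $F^{-1}\circ h:\D\to\D$ by reflection to a $k$-quasiconformal map $h_1$ of the sphere. Then $\Gamma:=h_1\Gamma_0h_1^{-1}$ is a lattice, and $h\circ h_1^{-1}$ is a $k'$-quasiconformal extension of $F$ whose Beltrami coefficient $\mu$ is $\Gamma$-invariant. Solve the Beltrami equation with coefficient $\lambda\mu/k'$, restrict the solution to $\D$ and normalise it. By \cite{AB} this gives a holomorphic family with $F_0(z)=1/z$ and $F_{k'}=F$. The family lies in $\U(\Gamma)$, because the coefficients are invariant and quasicircles have zero measure.
\end{proof}

We will use the Schwarz lemma in the following form. Let $\Psi_\lambda(x)$ be measurable in $x$ and holomorphic in $\lambda\in\D$, with $\Psi_0=0$. For any $\sigma$-finite measure $dx$ and $|\lambda|\le r<1$,
\begin{equation}\label{eq:schwarz}
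\int|\Psi_\lambda|^2dx\le\frac{|\lambda|^2}{r^2}\sup_{|\lambda'|=r}\int|\Psi_{\lambda'}|^2dx .
\end{equation}
To see this, bound the subharmonic function $|\Psi_\lambda(x)/\lambda|^2$ by its Poisson integral and use Fubini's theorem. Applying \eqref{eq:schwarz} with $r\to1$ to the bounds of Section~\ref{sec:univ}, we find that for $0<k\le1$, $F\in\U_k(\Gamma)$ and $\gamma\in G$,
\begin{equation}\label{eq:kbounds}
M(F\cdot\gamma)\le k^2,\qquad q_{F\cdot\gamma}\le36k^2,\qquad \|H_{F\cdot\gamma}(\,\cdot\,,\zeta)\|_{H^2}\le4k .
\end{equation}

\subsection{Brownian motion and pressure}
Let $(W_s)_{s\ge0}$ be the Brownian motion on $\D$ with generator $\Delta$. We write $\E_z$ for expectation when $W_0=z$, and $P_s$ for the heat semigroup. The radial part of $\Delta$ is $\partial_r^2+\coth r\,\partial_r$, and $d(0,W_T)/T\to1$ almost surely and in $L^1$.

Let $g$ be holomorphic with $q:=(1-|z|^2)^2|g'|^2$ bounded. Since $\Delta|g-g(z)|^2=q$, for $R\ge1$ we have
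\begin{equation}\label{eq:qbar}
\bar q(z):=\frac1R\int_0^RP_sq(z)\,ds=\frac1R\,\E_z|g(W_R)-g(z)|^2 .
\end{equation}
We define the \emph{local variance} of $F\in\U$ by
\[
V_R(F):=\bar q_F(0)=\frac1R\,\E_0|g_F(W_R)|^2 .
\]
A dyadic version of this quantity is used in \cite{I2}. The function $V_R$ is rotation invariant and, by dominated convergence, continuous on $\U$. So if $F\in\U(\Gamma)$ then $V_R^F(\gamma(0)):=V_R(F\cdot\gamma)$ defines a continuous function on $X$. The function $\bar q_F$ need not be $\Gamma$-invariant, but it is close to $V_R^F$.

\begin{lema}\label{lem:pole}
If $0<k\le1$ and $F\in\U_k(\Gamma)$, then $V_R^F\le36k^2$ and
\[
\Big|\sqrt{\bar q_F}-\sqrt{V_R^F}\Big|\le\frac{8k}{\sqrt R}\quad\text{on }\D .
\]
\end{lema}

\begin{proof}
The first bound follows from \eqref{eq:kbounds}. For the second, evaluate the identity of Lemma~\ref{lem:base}~a) at $W_R$, with $W_0=0$, and take $L^2$ norms. The law of $W_R$ is rotation invariant, so $\E_0|H_{F\cdot\gamma}(W_R,\zeta)|^2\le16k^2$ by \eqref{eq:kbounds}. Now use \eqref{eq:qbar}.
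\end{proof}

A \emph{test function} on $X$ is a smooth compactly supported function $\phi\ge0$ with $\|\phi\|=1$. Here and below $\|\cdot\|$ is the norm of $L^2(X,dA)$. The \emph{pressure} of a bounded continuous function $V:X\to\mathbb R$ is
\[
\Pres(V):=\sup\left\{\int_XV\phi^2\,dA-\|\nabla\phi\|^2:\phi\text{ is a test function}\right\}.
\]
This is the variational formula of Donsker and Varadhan \cite{DV} in the reversible case. Since $X$ is complete, $\Pres(V)$ is the top of the spectrum of the self-adjoint operator $\Delta+V$. Since $X$ has finite area, $1\in L^2(X)$. Hence the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
\int_X\E_z\exp\left(\int_0^TV(W_s)\,ds\right)dA(z)=\langle1,e^{T(\Delta+V)}1\rangle\le A(X)\,e^{T\Pres(V)} .
\end{equation}

\section{The Schwarzian derivative}\label{sec:schw}

In this section we show that the pointwise bound \eqref{eq:Sb} improves by a factor of $3$ when it is averaged against a slowly varying weight.

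\begin{prop}\label{prop:schw}
Let $\Gamma$ be a lattice, $0<k\le1$ and $F\in\U_k(\Gamma)$. For every test function $\phi$,
\[
\|\phi\,\Sc_F\|\le k\,(1+9\|\nabla\phi\|).
\]
Moreover, the mean value of $|\Sc_F|^2$ on $X$ is at most $1$.
\end{prop}

\begin{rem}
The group is essential here. For general univalent maps the asymptotic mean of $|\Sc_F|^2$ over circles can exceed $1$; see \cite[Section 6.8]{DH} and \cite{He}.
\end{rem}

For a real function $w$ put
\[
\Hs w:=(1-|z|^2)^2\left(w_{zz}-\frac{2\bar z\,w_z}{1-|z|^2}\right).
\]
This represents the trace-free part of the hyperbolic Hessian, and $|\Hs w|\le\sqrt2\,|\Hess w|$.

\begin{lema}\label{lem:morse}
Let $F\in\U(\Gamma)$. Let $w$ be a smooth, positive and bounded function on $X$ such that $\log w$ has bounded gradient and Hessian, and $\Delta\log w<1$. Then
\[
\|w\,\Sc_F+\Hs w\|\le\|w\,(1-\Delta\log w)\| .
\]
\end{lema}

\begin{proof}
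Let $J:=w^2(1-\Delta\log w)^2-|w\,\Sc_F+\Hs w|^2$, which is a bounded function on $X$. We have to show that $\int_XJ\,dA\ge0$.

Compose $F$ with a M\"obius transformation sending a boundary point of $F(\D)$ to $\infty$. We obtain a holomorphic univalent map $f:\D\to\Omega$ with the same Schwarzian derivative, and $f\circ\gamma=\rho_\gamma\circ f$ for $\gamma\in\Gamma$, where each $\rho_\gamma$ is a M\"obius transformation. For $\xi\in\C\setminus\partial\Omega$ define $\psi_\xi:\D\to(0,\infty]$ by
\[
\psi_\xi(z):=\frac{w(z)(1-|z|^2)|f'(z)|}{|f(z)-\xi|^2}.
\]
Then
\begin{equation}\label{eq:equiv}
\psi_{\rho_\gamma(\xi)}(\gamma(z))=\psi_\xi(z)/|\rho_\gamma'(\xi)| .
\end{equation}
By univalence $\psi_\xi$ has at most one pole. The function $\log\psi_\xi$ is superharmonic, with $\Delta\log\psi_\xi=\Delta\log w-1<0$ away from the pole. Near the unit circle $1/(f-\xi)$ is bounded and univalent, so it has finite Dirichlet integral there. Since $w$ is bounded, it follows that $\psi_\xi(z)\to0$ as $|z|\to1$.

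\emph{The critical points.} Put
\[
K:=\frac{w_z}w-\frac{\bar z}{1-|z|^2}+\frac{f''}{2f'},\qquad K_1:=K_z+K^2-\frac{f''}{f'}K .
\]
Direct computation gives
\[
(1-|z|^2)^2K_{\bar z}=\Delta\log w-1,\qquad (1-|z|^2)^2K_1=\Sc_F+\frac{\Hs w}w .
\]
As $K_{\bar z}$ never vanishes, the set $\{K=0\}$ has zero measure. On its complement define $\Xi:=f-f'/K$. We have $\partial_z\log\psi_\xi=K-f'/(f-\xi)$, so $z$ is a critical point of $\psi_\xi$ if and only if $K(z)\ne0$ and $\Xi(z)=\xi$. At such a point
\[
\partial_z^2\log\psi_\xi=K_1,\qquad \partial_z\partial_{\bar z}\log\psi_\xi=K_{\bar z},\qquad
\psi_\xi=\frac{w(1-|z|^2)|K|^2}{|f'|}.
\]
Thus $z$ is a non-degenerate maximum if $J(z)>0$, and a non-degenerate saddle if $J(z)<0$. Furthermore $\Xi_z=f'K_1/K^2$ and $\Xi_{\bar z}=f'K_{\bar z}/K^2$. Therefore the Jacobian of $\Xi$ satisfies
\begin{equation}\label{eq:jac}
\psi_{\Xi(z)}(z)^2\,\big(|\Xi_z|^2-|\Xi_{\bar z}|^2\big)\,dx\,dy=-\tfrac14J\,dA .
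\end{equation}

\emph{Counting.} This step follows \cite[Section 2.2]{BIPS}. By Sard's theorem, and since $\partial\Omega$ has zero measure, almost every $\xi$ lies outside $\partial\Omega$ and is a regular value of $\Xi$. Fix such a $\xi$. For $\ell>0$ the set $U=\{\psi_\xi>\ell\}$ is relatively compact in $\D$. It contains finitely many critical points, because they are non-degenerate and do not accumulate at the pole. For a Borel set $E\subset\D$ let $n^+_{\xi,\ell}(E)$ and $n^-_{\xi,\ell}(E)$ be the numbers of maxima and of saddles in $E\cap U$.

Suppose that $\ell$ is not one of the countably many critical values of $\psi_\xi$. By the minimum principle each component of $U$ is simply connected, and hence is a smooth Jordan domain. By the Poincar\'e--Hopf theorem, in each component the number of maxima and poles exceeds the number of saddles by one. There is at most one pole in total, so
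\begin{equation}\label{eq:count}
n^-_{\xi,\ell}(\D)\le n^+_{\xi,\ell}(\D).
\end{equation}

\emph{Mass transport.} For Borel sets $E,E'\subset\D$ define
\[
\tau(E,E'):=\int_\C\int_0^\infty\frac{n^-_{\xi,\ell}(E)\,n^+_{\xi,\ell}(E')}{n^+_{\xi,\ell}(\D)}\;2\ell\,d\ell\,d\xi ,
\]
where $d\xi$ is Lebesgue measure and $0/0=0$. The map $(\xi,\ell)\mapsto(\rho_\gamma(\xi),\ell/|\rho_\gamma'(\xi)|)$ preserves the measure $2\ell\,d\ell\,d\xi$. So \eqref{eq:equiv} implies that $\tau(\gamma E,\gamma E')=\tau(E,E')$ for $\gamma\in\Gamma$. Let $\Pi$ be a Borel set which meets every orbit of $\Gamma$ exactly once. Then
\[
\tau(\Pi,\D)=\sum_{\gamma\in\Gamma}\tau(\Pi,\gamma\Pi)=\sum_{\gamma\in\Gamma}\tau(\gamma^{-1}\Pi,\Pi)=\tau(\D,\Pi).
\]
Together with \eqref{eq:count}, this gives
\[
\iint n^-_{\xi,\ell}(\Pi)\,2\ell\,d\ell\,d\xi=\tau(\Pi,\D)=\tau(\D,\Pi)\le\iint n^+_{\xi,\ell}(\Pi)\,2\ell\,d\ell\,d\xi .
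\]
After integration in $\ell$, a critical point $z$ contributes $\psi_\xi(z)^2$. By the area formula for $\Xi$ and \eqref{eq:jac}, the left hand side equals $\frac14\int_\Pi\max\{-J,0\}\,dA$ and the right hand side equals $\frac14\int_\Pi\max\{J,0\}\,dA$. Hence $\int_XJ\,dA\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schw}]
The last statement is Lemma~\ref{lem:morse} with $w=1$. For the first, by \eqref{eq:schwarz} it is enough to consider $k=1$. Put $\eta:=\|\nabla\phi\|$ and
\[
w:=(1-2\Delta)^{-1}\phi=\int_0^\infty e^{-s}P_{2s}\phi\,ds .
\]
This function is smooth, positive and bounded. Since $2\Delta w=w-\phi\le w$, we have $\Delta\log w\le1/2$.

Outside the support of $\phi$, the function $w$ is a positive solution of $2\Delta w=w$. Harnack's inequality and interior estimates, applied on unit balls in $\D$, show that its covariant derivatives of order at most three are $O(w)$ outside a compact subset of $X$. The same then holds on all of $X$. So Lemma~\ref{lem:morse} applies. Also, the vector fields used below are bounded and have bounded divergence. As $X$ is complete and has finite area, their divergences have integral zero \cite{Ga}.

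The spectral theorem gives
\[
\|w\|\le1,\qquad\|\nabla w\|\le\eta,\qquad 2\|\Delta w\|=\|w-\phi\|\le\eta .
\]
Integrating Bochner's formula gives $\|\Hess w\|^2=\|\Delta w\|^2+\|\nabla w\|^2\le5\eta^2/4$, and hence $\|\Hs w\|\le2\eta$. Next, as in \cite{LV}, we integrate the divergence of $|\nabla w|^2\nabla w/w$ to get
\[
\int_X\frac{|\nabla w|^4}{w^2}\,dA=\int_X\frac{|\nabla w|^2\Delta w+2\Hess w(\nabla w,\nabla w)}w\,dA .
\]
By the Cauchy--Schwarz inequality, $\big\||\nabla w|^2/w\big\|\le\|\Delta w\|+2\|\Hess w\|\le3\eta$. Since $w\Delta\log w=\Delta w-|\nabla w|^2/w$, Lemma~\ref{lem:morse} yields
\[
\|w\,\Sc_F\|\le\|w\|+\|w\Delta\log w\|+\|\Hs w\|\le1+6\eta .
\]
Finally, $\|(\phi-w)\Sc_F\|\le3\eta$ by \eqref{eq:Sb}.
\end{proof}

\section{The asymptotic variance}\label{sec:var}

Let $\nu$ be a $G$-invariant Borel probability measure on $\U$. We write
\[
m_n:=\int|b_n|^2d\nu,\qquad C_n:=\int|c_n|^2d\nu,\qquad \sigma^2(\nu):=4\sum_{n\ge1}m_n .
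\]
By the area theorem $\sum_nnm_n\le1$. The next lemma explains the notation $\sigma^2(\nu)$.

\begin{lema}\label{lem:VR}
We have $\int V_R\,d\nu\le\sigma^2(\nu)$ for every $R\ge1$, and $\int V_R\,d\nu\to\sigma^2(\nu)$ as $R\to\infty$.
\end{lema}

\begin{proof}
By rotation invariance the $b_n$ are orthogonal in $L^2(\nu)$. In Lemma~\ref{lem:base}~b) we have $|\zeta|=|z|$, so the invariance of $\nu$ gives $\int q_F(z)\,d\nu(F)=4\sum_nm_n|z|^{2n}$. Hence
\[
\int V_R\,d\nu=4\sum_{n\ge1}m_n\,\frac1R\int_0^R\E_0|W_s|^{2n}\,ds ,
\]
and $|W_s|\to1$ almost surely.
\end{proof}

\begin{prop}\label{prop:inv}
Let $\nu$ be as above, and suppose that $M\le\kappa\le1$ almost everywhere. Then
\begin{enumerate}[a)]
\item $6m_1\le\sigma^2(\nu)\le18m_1/(3-\kappa)$;
\item $\sigma^2(\nu)\le(59m_1+2)/10$.
\end{enumerate}
\end{prop}

The proof rests on the following identities. If the quadratic terms $c_n$ are dropped, they reduce to the computation of the variance of a holomorphic quadratic differential, for which see \cite{Mc,LW}.

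\begin{lema}\label{lem:sums}
Let $v:=\sum_nm_n$. Then $m_2=m_1/4$, and
\begin{equation}\label{eq:sums}
\sum_{n\ge1}C_n=6v-9m_1,\qquad \sum_{n\ge1}nC_n=2\sum_{n\ge1}nm_n-4v .
\end{equation}
\end{lema}

\begin{proof}
By invariance, $\int DQ\,d\nu=\int\bar DQ\,d\nu=0$ for every polynomial $Q$. We combine this with Lemma~\ref{lem:D}. Integrating $D(b_n\bar b_{n+1})$ gives
\[
\int(Db_n)\,\bar b_{n+1}\,d\nu=nm_n .
\]
Integrating $\bar D(\bar b_nDb_n)-D(\bar b_n\bar Db_n)$ gives
\[
\int|Db_n|^2d\nu=(n-1)^2m_{n-1}+2(n+1)m_n .
\]
Since $c_n=Db_n-(n+3)b_{n+1}$, it follows that
\begin{equation}\label{eq:rec}
C_n=(n+3)^2m_{n+1}-(2n^2+4n-2)m_n+(n-1)^2m_{n-1}\qquad(n\ge1).
\end{equation}
As $c_1=0$, the case $n=1$ reads $m_2=m_1/4$.

Let $(a_n)_{n\ge0}$ be a finitely supported sequence with $a_0=0$. By \eqref{eq:rec},
\[
\sum_{n\ge1}a_nC_n=\sum_{n\ge1}m_n\Big[n^2(a_{n+1}-2a_n+a_{n-1})-(4n+4)(a_n-a_{n-1})+6a_n\Big].
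\]
Let $\chi$ be a smooth non-increasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $n\ge1$ take either $a_n=\chi(n/j)$ or $a_n=n\chi(n/j)$, and let $j\to\infty$. In both cases the bracket is $O(n)$, uniformly in $j$. In the first case it tends to $-3$ if $n=1$ and to $6$ if $n\ge2$. In the second case it tends to $2n-4$. We obtain \eqref{eq:sums} by monotone convergence on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Write $x_n=|b_n|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|c_n|^2\le(n-1)\sum_{i+j=n}x_ix_j .
\end{equation}

\emph{Part a).} Summing \eqref{eq:CS} gives $\sum_n|c_n|^2\le\sum_{i,j}(i+j)x_ix_j=2M\sum_ix_i$. So the first identity in \eqref{eq:sums} implies $0\le6v-9m_1\le2\kappa v$, which is the claim.

\emph{Part b).} Subtract the second identity in \eqref{eq:sums} from six times the first. We get
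\[
40v=54m_1+2\sum_nnm_n+\sum_n(6-n)C_n\le54m_1+2+4C_2+3C_3+2C_4+C_5 .
\]
By \eqref{eq:CS} and the area theorem,
\begin{align*}
4|c_2|^2+3|c_3|^2&+2|c_4|^2+|c_5|^2\\
&\le4x_1^2+12x_1x_2+12x_1x_3+6x_2^2+8x_1x_4+8x_2x_3\\
&\le4(x_1+x_2)(x_1+2x_2+3x_3+4x_4)\le4(x_1+x_2).
\end{align*}
The last function has integral $4(m_1+m_2)=5m_1$. Therefore $40v\le59m_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Choose a lattice with $F\in\U(\Gamma)$. Let $\nu$ be the image of the normalised Haar measure of $\Gamma\backslash G$ under $\Gamma\gamma\mapsto F\cdot\gamma$. This measure is $G$-invariant. By \eqref{eq:Sb} and Proposition~\ref{prop:schw} we have $9m_1=N(F)\le1$. In view of Proposition~\ref{prop:inv} with $\kappa=1$, it only remains to show that $\sigma^2(F)$ exists and equals $\sigma^2(\nu)$.

Let $I(r)$ be the mean of $|g_F|^2$ on the circle of hyperbolic radius $r$ about $0$. Since $0\le\Delta|g_F|^2\le36$, we have $0\le(\sinh r\,I')'\le36\sinh r$, and so $0\le I'\le36$. Hence, as $T\to\infty$ with $R$ fixed,
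\begin{align*}
I(T)&=\E_0I(d(0,W_T))+o(T)=\int_0^TP_sq_F(0)\,ds+o(T)\\
&=\int_0^TP_s\bar q_F(0)\,ds+o(T).
\end{align*}
By Lemma~\ref{lem:pole}, $|\bar q_F-V_R^F|\le96/\sqrt R$. As $X$ is connected and has finite area, $P_sV_R^F(0)$ converges to the mean value of $V_R^F$, which is $\int V_R\,d\nu$. So every limit point of $I(T)/T$ lies within $96/\sqrt R$ of $\int V_R\,d\nu$. Letting $R\to\infty$ and using Lemma~\ref{lem:VR}, we get $I(T)/T\to\sigma^2(\nu)$. Since $d(0,z)=\log\frac1{1-|z|}+O(1)$, the proof is complete.
\end{proof}

\section{The pressure function}\label{sec:press}

We now turn to estimates that are uniform in the group. Only test functions with small gradient can contribute to the pressure of a small positive potential, and the first result deals with those.

\begin{prop}\label{prop:compact}
For every $\eps>0$ and $R\ge1$ there exist $\delta>0$ and $k_0\in(0,1)$ such that the following holds for every lattice $\Gamma$ and every test function $\phi$ with $\|\nabla\phi\|^2\le\delta$.
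\begin{enumerate}[a)]
\item If $F\in\U(\Gamma)$ then $\int_XV_R^F\phi^2\,dA\le77/90+\eps$.
\item If $k\le k_0$ and $F\in\U_k(\Gamma)$ then $\int_XV_R^F\phi^2\,dA\le(2/3+\eps)k^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r\in(0,1]$. Consider any sequence of lattices $\Gamma_j$, maps $F_j\in\U_r(\Gamma_j)$ and test functions $\phi_j$ with $\|\nabla\phi_j\|\to0$. Let $d\gamma$ be the Haar measure on $\Gamma_j\backslash G$ which projects to $dA$. Let $\nu_j$ be the image of the probability measure $\phi_j(\gamma(0))^2d\gamma$ under $\Gamma_j\gamma\mapsto F_j\cdot\gamma$, and let $\nu$ be a weak$^*$ limit point of $(\nu_j)_j$.

We claim that $\nu$ is $G$-invariant. Let $Q$ be a continuous function on $\U$ with $|Q|\le1$, and let $\gamma_0\in G$. The measure $d\gamma$ is right invariant, so
\begin{align*}
\left|\int\big(Q(F\cdot\gamma_0^{-1})-Q(F)\big)\,d\nu_j(F)\right|
&\le\int\big|\phi_j(\gamma\gamma_0(0))^2-\phi_j(\gamma(0))^2\big|\,d\gamma\\
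&\le d(0,\gamma_0(0))\int|\nabla(\phi_j^2)|\,dA\\
&\le2\,d(0,\gamma_0(0))\,\|\nabla\phi_j\| .
\end{align*}
For the second inequality we integrated along the image under $\gamma$ of the geodesic from $0$ to $\gamma_0(0)$, and used right invariance again. The claim follows.

The function $b_1$ is continuous, so \eqref{eq:Sb} and Proposition~\ref{prop:schw} give $\int|b_1|^2d\nu\le r^2/9$. The set $\{M\le r^2\}$ is closed, so by \eqref{eq:kbounds} it has full $\nu$-measure. Since $V_R$ is continuous, Lemma~\ref{lem:VR} and Proposition~\ref{prop:inv} now imply
\begin{equation}\label{eq:limit}
\limsup_{j\to\infty}\int V_R^{F_j}\phi_j^2\,dA\le\min\left\{\frac{77}{90},\frac{2r^2}{3-r^2}\right\}.
\end{equation}

\emph{Part a).} If no suitable $\delta$ existed, we would obtain a sequence contradicting \eqref{eq:limit} with $r=1$.

\emph{Part b).} Choose $k_0\in(0,1)$ with $2/(3-k_0^2)<2/3+\eps$. In the same way, \eqref{eq:limit} with $r=k_0$ gives a $\delta$ for which b) holds when $k=k_0$. Now let $(F_\lambda)$ be a family as in the definition of $\U_k(\Gamma)$. Then
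\[
\int_XV_R^{F_\lambda}\phi^2\,dA=\frac1R\int\E_0|g_{F_\lambda\cdot\gamma}(W_R)|^2\,\phi(\gamma(0))^2\,d\gamma ,
\]
and $g_{F_\lambda\cdot\gamma}$ is holomorphic in $\lambda$ and vanishes at $\lambda=0$. By \eqref{eq:schwarz}, the bound on the circle $|\lambda|=k_0$ implies the bound for all $|\lambda|\le k_0$, with the same $\delta$.
\end{proof}

The second result converts this information into a bound on integral means. The Feynman--Kac formula was applied to integral means by Ivrii \cite{I3}. Here we use it on the quotient surface, in the form \eqref{eq:FK}.

\begin{prop}\label{prop:means}
For every $\eps,\delta>0$ and $R\ge1$ there exists $t_0>0$ with the following property. Let $g$ be holomorphic in $\D$ with $q=(1-|z|^2)^2|g'|^2\le36$, and define $\bar q$ by \eqref{eq:qbar}. Let $\Gamma$ be a lattice, let $V:X\to[0,196]$ be continuous and let $\alpha\in[0,196]$. Suppose that
\begin{itemize}
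\item $\bar q\le V$ on $\D$;
\item $\int_XV\phi^2\,dA\le\alpha$ for every test function with $\|\nabla\phi\|^2\le\delta$.
\end{itemize}
Then $\beta(g,t)\le(\alpha+\eps)|t|^2/4$ for every $t\in\C$ with $|t|\le t_0$.
\end{prop}

\begin{proof}
Fix $p>1$ with $196(p-1)\le\eps/2$, and let $p'$ be the conjugate exponent. Put $\theta:=p|t|^2/4$ and $\eta:=2p'\theta$. We require $t_0$ to be so small that $196\eta\le\delta$. Then a test function with $\|\nabla\phi\|^2>\delta$ gives a negative value in the supremum defining $\Pres(\eta V)$, and therefore
\begin{equation}\label{eq:P}
\Pres(\eta V)\le\eta\alpha .
\end{equation}

Let $W_0$ be uniformly distributed on a small hyperbolic disc about $0$ which embeds in $X$. The process $Y_T:=\re\big(tg(W_T)-tg(W_0)\big)$ is a continuous martingale with quadratic variation
\[
\langle Y\rangle_T=\frac{|t|^2}2\int_0^Tq(W_s)\,ds .
\]
In order to replace $q$ by $\bar q$, define $\omega:=\int_0^R(1-s/R)P_sq\,ds$. Then $0\le\omega\le18R$, and the semigroup property gives $P_T\omega-\omega=\int_0^TP_s(\bar q-q)\,ds$. Hence
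\[
Z_T:=\omega(W_T)-\omega(W_0)-\int_0^T(\bar q-q)(W_s)\,ds
\]
is a martingale, and $|Z_{T+1}-Z_T|\le54R$. For integer $T$, Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\E e^{\eta Z_T}\le e^{\eta^2(54R)^2T/2}.
\end{equation}
Since $\bar q\le V$, we have
\[
Y_T\le\Big(Y_T-\frac p2\langle Y\rangle_T\Big)+\theta\int_0^TV(W_s)\,ds+\theta Z_T+18R\theta .
\]
Apply H\"older's inequality with exponents $p$, $2p'$ and $2p'$. As $\E\exp(pY_T-p^2\langle Y\rangle_T/2)\le1$, we obtain
\[
\E e^{Y_T}\le e^{18R\theta}\left(\E e^{\eta\int_0^TV(W_s)ds}\right)^{1/(2p')}\left(\E e^{\eta Z_T}\right)^{1/(2p')}.
\]
By \eqref{eq:FK}, \eqref{eq:P} and \eqref{eq:azuma}, there is a constant $C$, which may depend on $X$, $g$ and $t$ but not on $T$, such that
\[
\E|e^{tg(W_T)}|\le Ce^{\Lambda T},\qquad\text{where }\Lambda:=\theta\alpha+p'\theta^2(54R)^2 .
\]

Let $I(r)$ be the mean of $|e^{tg}|$ on the circle of hyperbolic radius $r$ about $0$. It is non-decreasing, by subharmonicity. Take $c>1$ and $T=\lceil cr\rceil$. For large $r$ we have $d(0,W_T)\ge r$ with probability at least $1/2$. The law of $W_T$ is rotation invariant, so $I(r)\le2Ce^{\Lambda T}$. Letting $r\to\infty$ and then $c\to1$ gives $\beta(g,t)\le\Lambda$. Finally, $\Lambda\le(\alpha+\eps)|t|^2/4$ provided that $t_0$ is small enough in terms of $\eps$ and $R$.
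\end{proof}

\section{The integral means spectrum and the dimension of limit sets}\label{sec:proofs}

We can now prove the estimate that underlies both main theorems.

\begin{teo}\label{thm:detail}
For every $\eps>0$ there exist $t_0>0$ and $k_0\in(0,1)$ such that the following holds for every lattice $\Gamma$.
\begin{enumerate}[a)]
\item If $F\in\U(\Gamma)$ and $|t|\le t_0$, then $\beta_F(t)\le(77/90+\eps)|t|^2/4$.
\item If $k\le k_0$, $F\in\U_k(\Gamma)$ and $k|t|\le t_0$, then $\beta_F(t)\le(2/3+\eps)k^2|t|^2/4$.
\end{enumerate}
\end{teo}

Every Kleinian map lies in some $\U(\Gamma)$, so part a) and \eqref{eq:lower} give Theorem~\ref{thm:A}.

\begin{proof}
We may assume that $\eps<1$. In case a) put $k=1$ and $\alpha_0=77/90$, and in case b) put $\alpha_0=2/3$. Choose $R\ge1$ so large that, for both values of $\alpha_0$,
\[
\left(\sqrt{\alpha_0+\eps/4}+8/\sqrt R\right)^2\le\alpha_0+\eps/2 .
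\]
Let $\delta$ and $k_0$ be given by Proposition~\ref{prop:compact} for $\eps/4$ and $R$. Define
\[
g:=\frac{g_F}k,\qquad V:=\left(\frac1k\sqrt{V_R^F}+\frac8{\sqrt R}\right)^2 .
\]
By \eqref{eq:kbounds} and Lemma~\ref{lem:pole} we have $q\le36$ and $\bar q\le V\le196$. By Proposition~\ref{prop:compact} and Minkowski's inequality, $\int_XV\phi^2\,dA\le\alpha_0+\eps/2$ for every test function with $\|\nabla\phi\|^2\le\delta$. Let $t_0$ be given by Proposition~\ref{prop:means} for $\eps/2$, $\delta$ and $R$. It depends only on $\eps$, and for $k|t|\le t_0$ we get
\[
\beta_F(t)=\beta(g,kt)\le(\alpha_0+\eps)k^2|t|^2/4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:qf} it is enough to bound the dimension of a quasicircle $\partial F(\D)$ with $F\in\U_{k'}(\Gamma)$ and $k'\le2k$. The upper box dimension $s\in[1,2]$ of a quasicircle satisfies $\beta_F(s)=s-1$; see \cite[Corollary 10.18]{Po}. (That result is stated for bounded quasidiscs. A bounded M\"obius image of $F$ has the same spectrum at real parameters.) Fix $\eps\in(0,1/3)$ and let $k$ be so small that $2k\le k_0$ and $4k\le t_0$. Theorem~\ref{thm:detail}~b) gives
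\[
s-1\le(2/3+\eps)k^2s^2 .
\]
In particular $s\le1+4k^2$. Substituting this back, we find
\[
D_F(k)\le1+(2/3+\eps)k^2(1+4k^2)^2 ,
\]
and the theorem follows.
\end{proof}

We end with the multifractal form of Theorem~\ref{thm:A}, which is obtained by a Legendre transform. For $a>0$ let
\[
E_F(a):=\left\{\zeta\in\partial\D:\limsup_{r\to1}\frac{|g_F(r\zeta)|}{\log\frac1{1-r}}\ge a\right\}.
\]
This is the set of points at which $F$ stretches, compresses or twists with exponent at least $a$.

\begin{coro}
For every $c>77/90$ there exists $a_0>0$ such that, for every Kleinian map $F$ and every $a\in(0,a_0)$,
\[
\dim_HE_F(a)\le1-a^2/c .
\]
\end{coro}

\begin{proof}
Choose $a_0<\sqrt c$ so small that Theorem~\ref{thm:detail} gives $\beta_F(t)\le a^2/c$ whenever $a<a_0$ and $|t|=2a/c$. Let $0<a'<a$. The set $E_F(a)$ is covered by finitely many sets of the form
\[
\left\{\zeta:\limsup_{r\to1}\frac{\re(tg_F(r\zeta))}{\log\frac1{1-r}}>a'|t|\right\},\qquad |t|=2a/c .
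\]
Since $q_F\le36$, a point of such a set lies, for infinitely many $n$, in a dyadic arc of generation $n$ on which $|e^{tg_F((1-2^{-n})\zeta)}|$ is at least a fixed multiple of $2^{na'|t|}$. By the definition of $\beta_F(t)$ there are at most $2^{n(1+\beta_F(t)-a'|t|+o(1))}$ such arcs. Hence $\dim_HE_F(a)\le1+a^2/c-2aa'/c$. Now let $a'\to a$.
\end{proof}

\end{document}
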